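\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matCP}{\mathbb{CP}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\isom}{\cong}

\title[Shadow-complexity zero via lens spaces]{Four-manifolds with shadow-complexity zero\\ via lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martelli's theorem that the closed oriented 4-manifolds of shadow-complexity zero are the 4-dimensional graph manifolds summed with complex projective planes. The shadow calculus and the 22 configurations of the original proof are replaced by four simplifications of 4-manifolds bounded by lens spaces, and by one inequality between slopes on a torus.
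\end{abstract}

\maketitle

\section{Introduction}

Turaev's shadows \cite{Tu} describe 4-manifolds by means of 2-dimensional polyhedra. A compact polyhedron is \emph{simple} if the link of each point is a circle, a circle with a diameter, or a complete graph on four vertices. The points of the last kind are the \emph{vertices}. In a simple polyhedron \emph{with boundary}, links may also be arcs. A \emph{shadow} of a closed connected oriented 4-manifold $M$ is a simple polyhedron $X\subset M$ which is locally flat (it lies locally, in the standard way, in a 3-dimensional slice) and whose regular neighborhood yields $M$ when 3- and 4-handles are attached. The least number of vertices of a shadow is the \emph{shadow-complexity} of $M$, introduced by Costantino \cite{Co}.

Martelli \cite{Ma} determined the manifolds for which this number vanishes. Let $M_{i_1\cdots i_k}$ be the exterior in $S^3\times S^1$ of $k$ disjoint curves winding $i_1,\ldots,i_k$ times along $S^1$. Let $N_i$ be the product of $S^2$ with a sphere with $i$ holes. We call \emph{blocks} the members of
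$$\calS_0=\{M_1,\ M_{11},\ M_2,\ M_{111},\ M_{12},\ M_3,\ N_1,\ N_2,\ N_3\}.$$
All their boundary components are copies of $S^2\times S^1$. A \emph{graph manifold generated by $\calS_0$}, or just a \emph{graph manifold}, is an oriented 4-manifold obtained from finitely many blocks by gluing some pairs of boundary components. The symbol $\#_h\matCP^2$ stands for a connected sum with $|h|$ copies of $\matCP^2$, whose orientation is reversed if $h<0$.

\begin{teo}[Martelli] \label{main:teo}
Let $M$ be a closed connected oriented 4-manifold. The shadow-complexity of $M$ vanishes precisely when $M\isom M'\#_h\matCP^2$, with $h\in\matZ$ and $M'$ a graph manifold generated by $\calS_0$.
\end{teo}

The difficult half is to recognize $M$ from a shadow without vertices. In \cite{Ma} the shadow is reduced to a decorated tree with a level function, and parts of the tree are compared with linear plumbings. A refinement of a lemma of Neumann and Weintraub \cite{NW} then produces one of 22 configurations, which are treated with a calculus of moves on shadows. Koda, Martelli, and Naoe \cite{KMN} extended this method to connected complexity one, with about a hundred configurations. We know of no other approach.

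We give here a proof that uses no gleams, no moves on polyhedra, and no level functions. The idea is to consider those parts of the thickened shadow that are bounded by lens spaces, and to remember only their homeomorphism type. Nothing is lost, because a lens space has a unique Heegaard torus. These parts turn out to be linear \emph{chains} built from two kinds of basic objects, \emph{balls} and \emph{cables}. A chain can be simplified if it contains a degenerate cable, or if two consecutive objects are glued along slopes that are too close; there are three possible pairs, hence four simplifications in all. When none applies, a triangle inequality shows that the order of the first homology of the boundary increases along the chain. A chain bounded by $S^3$ or $S^2\times S^1$ can therefore be simplified completely, and the theorem follows by induction on the rest of the shadow.

Several ingredients come from earlier work. The decomposition of a shadow and of the boundary of its thickening is that of Costantino and Thurston \cite{CT} and of \cite{Ma}. The plan of simplifying a 4-manifold by looking at its boundary is that of \cite{NW,Ma}. Lemmas \ref{sum:lemma} and \ref{pendant:lemma} and the easy half of the theorem adapt arguments of \cite{Ma}. Our cables correspond to the fruits and bad branches of that paper, and our simplifications have counterparts among its moves. Chains of balls are the linear plumbings familiar from torus actions \cite{OR}. Surgery on curves in parallel Heegaard tori, read as a product of Dehn twists, goes back to Lickorish \cite{Li} and underlies the horizontal decompositions of Lisca and Parma \cite{LiPa}. The inequality is a variant of the classical growth estimate for continued fractions. What is new is the reduction to chains and their uniform treatment. No result of \cite{Ma} or \cite{KMN} is assumed.

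\subsection*{Structure of the paper}
Section \ref{graph:section} contains three elementary lemmas on graph manifolds. In Section \ref{networks:section} we define chains, and the networks obtained by gluing them to four fixed tiles. Section \ref{shadows:section} relates networks to shadows and proves the easy half of Theorem \ref{main:teo}. Chains are simplified in Section \ref{chains:section}, which is the core of the argument, and the proof is completed in Section \ref{proof:section}. The difficult half is proved for shadows that may have boundary, while the easy half produces shadows without boundary, so the theorem holds with either convention.

Manifolds and maps are piecewise-linear. All 4-manifolds are compact and oriented, and may be disconnected. Gluing maps reverse orientations, and each model manifold may be taken with either orientation.

\section{Graph manifolds} \label{graph:section}
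We recall here the results that we need from the literature, and describe some operations that preserve graph manifolds.

\subsection{Classical tools}
We count $S^3$ and $S^2\times S^1$ among the lens spaces. Besides textbook facts on handles \cite{GS} and on prime decompositions and Seifert manifolds \cite{He}, we use the following.

\begin{teo} \label{tools:teo}
The following holds.
\begin{enumerate}
\item \emph{(Laudenbach--Po\'enaru \cite{LaPo})} Every self-homeomorphism of $\#_k(S^2\times S^1)$ extends to $\natural_k(D^3\times S^1)$.
\item \emph{(Gluck \cite{Gl})} Every self-homeomorphism of $S^2\times S^1$ is isotopic to the double of a self-homeomorphism of $D^2\times S^1$.
\item \emph{(Bonahon \cite{Bo})} Up to isotopy, a lens space contains a unique torus that splits it into two solid tori.
\end{enumerate}
\end{teo}

Gluck shows that the isotopy classes are generated by a reflection in each factor and by the twist about the polar axis of $S^2$, and these three maps are doubles. For $S^3$, statement (3) is the uniqueness of the unknot, and for $S^2\times S^1$ it follows from (2).

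\subsection{Sums and drillings}
Curves are considered up to orientation and homotopies are free. In a 4-manifold $M$, homotopic links are isotopic. We write $M-L$ for the complement of an open regular neighborhood of a link $L$. Note that $M_1=D^3\times S^1$.

Let $\calG$ be the class of manifolds obtained from graph manifolds, possibly disconnected or with boundary, by connected sums with copies of $\matCP^2$ and $\overline{\matCP}^2$. It is closed under disjoint unions and under gluing boundary components. It contains $S^4=M_1\cup N_1$, and hence $\matCP^2$ and $\overline{\matCP}^2$.

\begin{lemma} \label{pants:lemma}
Let $a$ and $b$ be the cores of the summands of $M_1\#M_1$, with any orientations. The exterior of a curve homotopic to $ab$ is $N_3$.
\end{lemma}
\begin{proof}
Write $N_3=S^2\times P$, with $P$ a pair of pants, and glue $D^3\times c$ to it, where $c$ is a component of $\partial P$. Let $\alpha\subset P$ be an arc with endpoints in $c$ that separates the other two components. The 3-sphere $(S^2\times\alpha)\cup(D^3\times\partial\alpha)$ splits the result into two punctured copies of $M_1$, and $c$ is homotopic to the product of their cores for some orientations. The choice is irrelevant, since $M_1$ has an orientation-preserving homeomorphism that reverses its core.
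\end{proof}

Our \emph{connected sums} include those of a component with itself: we remove any two balls and identify the resulting spheres.

\begin{lemma} \label{sum:lemma}
Both the class of graph manifolds and $\calG$ are closed under connected sums.
\end{lemma}
\begin{proof}
A collar of a boundary component of a block is $M_{11}=M_{111}\cup M_1$. So every component of a graph manifold has a decomposition with as many blocks $M_1$ as we like. Perform the sum inside two distinct such blocks, and use $M_1\#M_1=N_3\cup M_1$.
\end{proof}

\begin{lemma} \label{drill:lemma}
Let $L$ and $L'$ be (possibly empty) links in a closed 4-manifold $M$. Suppose that each component of $L'$ is null-homotopic, or homotopic to a component of $L$, or homotopic to the square of one. If $M-L\in\calG$, then $M-L'\in\calG$.
\end{lemma}
\begin{proof}
By gluing $M_{111}$, $M_{12}$, or $M_1$ to $M-L$ we respectively duplicate a component of $L$, replace it with its square, or delete it. A connected sum with $N_1=S^4-S^1$ adds a null-homotopic component.
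\end{proof}

\section{Networks} \label{networks:section}
We introduce here the 4-manifolds on which the induction will be run.

\subsection{Tiles}
A \emph{port} of a 4-manifold is a distinguished solid torus in its boundary. Distinct ports are disjoint, and the closure of their complement in the boundary is the \emph{horizontal boundary}. We will glue 4-manifolds along ports; such a gluing always matches their meridians. The letter $T$ denotes a torus, and $\Delta(x,y)=|x\cdot y|$ for $x,y\in H_1(T)$.

Let $R_n\isom D^3\times S^1$ be the mapping torus of the rotation of $D^3$ by $2\pi/n$. The suspension flow gives a Seifert fibration of $\partial R_n$. The two \emph{polar} fibers wind once along $S^1$ and have multiplicity $n$. The other fibers are \emph{regular} and wind $n$ times. When $n=1$, any fiber can play either role. A \emph{tube} is a fibered neighborhood of a fiber. We have
$$R_n\isom V\times[0,1],$$
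where the two ends are the polar tubes. In particular, gluing $R_n$ to a manifold along a polar tube just adds a collar. The level tori $\partial V\times\{t\}$ are unions of regular fibers.

\begin{defn}
The \emph{tiles} are the following four manifolds with ports:
\begin{itemize}
\item $Q_0=P\times D^2$, where $P$ is a pair of pants, with the three ports $\partial P\times D^2$;
\item $Q_1=R_1$, with three tubes;
\item $Q_2=R_2$, with one polar and one regular tube;
\item $Q_3=R_3$, with one regular tube.
\end{itemize}
\end{defn}

The horizontal boundary of each tile is Seifert fibered; for $Q_0$ we use the product fibration of $P\times S^1$. The base is a sphere with holes and cone points, \emph{three in total}: there is one hole for each port, one cone point of order 2 for $Q_2$, and two of order 3 for $Q_3$. On the boundary of a port, the meridian $\mu$ and the regular fiber $f$ satisfy $\Delta(\mu,f)=0$ for $Q_0$, $\Delta(\mu,f)=1$ for a regular tube, and $\Delta(\mu,f)=n$ for a polar tube of $R_n$.

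\subsection{Beads}
A \emph{bead} is a connected 4-manifold $Z$ with two ports, whose horizontal boundary is $T\times[0,1]$. Thus $\partial Z$ is a lens space. We set $p(Z)=\Delta(\mu,\mu')$, where $\mu,\mu'\in H_1(T)$ are the meridians of the ports. We have $p(Z)=0$ if and only if $\partial Z\isom S^2\times S^1$, and $p(Z)=1$ if and only if $\partial Z\isom S^3$.

By Theorem \ref{tools:teo}-(3), \emph{the manifold $Z$ determines its unordered pair of ports up to isotopy}. So every solid torus in $\partial Z$ whose complement is a solid torus can be taken as a port, and beads that are homeomorphic as manifolds are interchangeable.

The first examples are the \emph{trivial bead} $D^3\times S^1\isom V\times[0,1]$, with $p=0$, and the \emph{ball} $D^4$, whose ports surround a Hopf link, with $p=1$. Gluing a port of $Z$ to a port of $Z'$ gives a new bead, called a \emph{product} $ZZ'$. The notation does not record the choice of the ports or of the gluing map.

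Suppose now that one port of a bead $Z$ is glued to a port of a tile, or to a tube of $R_n$, with meridian $\mu$ and regular fiber $f$. The rest of $\partial Z$ is a solid torus $U$, with some meridian $m$, and $p(Z)=\Delta(m,\mu)$. On the boundary, the effect of the gluing is a Dehn filling along $m$. We say that $Z$ is \emph{attached with distance} $\Delta(m,f)$. If the distance is positive, the fibration extends over $U$, and the distance is the multiplicity of the core of $U$.

\begin{lemma} \label{attach:lemma}
Let $Z$ be a bead.
\begin{enumerate}
\item If $Z$ is attached with distance one to a port of $Q=Q_1$ or to the polar port of $Q=Q_2$, then $Q\cup Z\isom Z$, and the remaining ports of $Q$ are ports of this bead.
\item If $Z$ is a ball attached with distance zero to $Q_1$, then $Q_1\cup Z$ is a boundary connected sum of two balls, and the two remaining ports of $Q_1$ are a port of each.
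\item If $Z$ is attached with distance one to a regular tube of $R_n$, then $R_n\cup Z$ is a bead whose ports are the polar tubes. Their meridians $\nu,\nu'$, suitably oriented, satisfy
$$\nu'=\nu\pm n\,p(Z)f, \qquad\text{and hence}\qquad p(R_n\cup Z)=n^2p(Z).$$
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) the tile is a collar, so its union with $Z$ is homeomorphic to $Z$. In (1), the complement of the remaining ports in the boundary fibers either over an annulus with no cone points or over a disc with one cone point. It is therefore $T\times[0,1]$ or a solid torus, respectively.

In (2), join the remaining ports to $U$ by disjoint fibered annuli, and cap these with meridian discs of $U$. This shows that the cores of the two ports form an unlink in $S^3$, and the assertion follows.

In (3) we have $m=\mu+qf$ up to sign, with $|q|=p(Z)$. This surgery on a curve in a level torus amounts to cutting along that torus and regluing with $\pm q$ Dehn twists along $f$. Before the surgery the polar tubes have the same meridian $\nu$, and $\Delta(\nu,f)=n$.
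\end{proof}

When $n=2$, we call the bead in (3) a \emph{cable} of $Z$ and denote it by $K(Z)$.

\begin{defn}
We define \emph{basic beads}, \emph{chains}, and their \emph{size} recursively. The ball is a basic bead of size 1. A cable of a chain of size $s$ is a basic bead of size $s+1$. A chain is a product $C_1\cdots C_k$ of $k\geqslant0$ basic beads, and its size is the sum of their sizes. The empty product is the trivial bead.
\end{defn}

A chain always comes with such an expression. A product of chains is a chain. In a basic bead the cores of the two ports are homotopic: this is clear in a ball, and in a cable both are homotopic to the core of $R_2$. The cores of all the ports of $C_1,\ldots,C_k$ thus define a single homotopy class in the chain, which we call its \emph{core}.

\subsection{Good networks}
A \emph{network} is a 4-manifold $W$ obtained from finitely many tiles and chains by gluing some pairs of ports. The other ports are \emph{free}. Let $L_W$ be the link formed by the cores of all the ports, glued or free, pushed into the interior of $W$.

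A network is \emph{closable} if each component of $\partial W$ is homeomorphic to some $\#_k(S^2\times S^1)$, with $k\geqslant0$. We then get a closed manifold $\widehat W$ by gluing $\natural_k(D^3\times S^1)$ to each component. It is well defined by Theorem \ref{tools:teo}-(1).

\begin{defn}
A closable network $W$ is \emph{good} if $\widehat W-L_W\in\calG$.
\end{defn}

By Lemma \ref{drill:lemma}, this depends only on the manifold $W$ and on the set of homotopy classes of the components of $L_W$. We may therefore merge two adjacent chains into their product, split a product, or insert a trivial bead at a port, without affecting goodness.

A single chain $Z$ is a network, and it is closable precisely when $p(Z)\leqslant1$.

\begin{lemma} \label{replace:lemma}
Let $Z$ be a closable chain.
\begin{enumerate}
\item If $p(Z)=1$, then $Z$ is good if and only if $\widehat Z\in\calG$. If $p(Z)=0$, then $Z$ is good if and only if $Z\in\calG$.
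\item Suppose that $Z$ is good and is one of the chains of a closable network $W$. Let $W_0$ be obtained by replacing $Z$ with a ball or a trivial bead having the same boundary and ports. If $W_0$ is good, so is $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p(Z)=1$, the core of $Z$ is null-homotopic. If $p(Z)=0$, then $\widehat Z=Z\cup M_1$, and the core of $Z$ is homotopic to that of $M_1$. So (1) follows from Lemma \ref{drill:lemma}.

In (2), the new bead is a collar of $\partial Z$ capped with $D^4$ or $M_1$, and $L=L_W=L_{W_0}$ lies outside the cap. In the two cases, $\widehat W-L$ is respectively
$$(\widehat W_0-L)\,\#\,\widehat Z \qquad\text{or}\qquad \big(\widehat W_0-(L\cup\gamma)\big)\cup Z,$$
where $\gamma$ is the core of $M_1$. Since $\gamma$ is homotopic to a component of $L$, we conclude by (1) and Lemmas \ref{sum:lemma} and \ref{drill:lemma}.
\end{proof}

\section{Shadows without vertices} \label{shadows:section}
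We show here that thickened shadows without vertices are networks, and prove the easy half of Theorem \ref{main:teo}. In this section a \emph{thickening} is a regular neighborhood of a locally flat simple polyhedron $X$ without vertices, possibly with boundary, in an oriented 4-manifold.

\subsection{Decomposition into pieces}
The singular set of $X$ consists of circles, and the components of its complement are the \emph{regions}.

\begin{prop} \label{network:prop}
Every thickening is a network.
\end{prop}
\begin{proof}
A singular circle has a neighborhood in $X$ which is a bundle with fiber the cone over three points. This thickens to an orientable $D^3$-bundle. An orientation-preserving homeomorphism of $S^2$ with three marked points is determined up to isotopy by the way it permutes them. So the monodromy is a rotation of order 1, 2, or 3, and we get $Q_1$, $Q_2$, or $Q_3$.

Cut the remaining surface into discs, pairs of pants, and M\"obius strips. These thicken to disc bundles, which are respectively a ball with one port left free, the tile $Q_0$, and the tile $Q_2$ with its polar port left free. The pieces meet along the solid tori that lie over the cutting circles.
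\end{proof}

Conversely, any gluing of these thickened pieces along the solid tori over their boundary circles is a thickening, because a homeomorphism between solid tori is isotopic to a disc bundle map.

\subsection{Constructing shadows}
Let $\calT$ be the class of thickenings of polyhedra \emph{without boundary}, possibly disconnected. It contains the disc bundles over $S^2$. A \emph{fiber circle} of a thickening is the boundary of the normal disc at an interior point of a region.

\begin{lemma} \label{handles:lemma}
The class $\calT$ is closed under attaching oriented 1-handles, and under attaching 2-handles along fiber circles with any framing.
\end{lemma}
\begin{proof}
Over a small disc in a region lies a ball $D^2\times D^2$. One of its ports is glued to the rest of the thickening, and the core of the other is a fiber circle. By Lemma \ref{attach:lemma}-(1), we may regard this ball, with its two ports, as $Q_1$ with a thickened disc attached with distance one. A 2-handle along the fiber circle is then one more thickened disc, glued to the last port of $Q_1$.

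Each component of a thickening has connected boundary, so we may slide the feet of a 1-handle onto two disjoint balls as above. By Lemma \ref{attach:lemma}-(2), the union of these balls and the handle is $Q_1$ with a thickened disc attached with distance zero. In both constructions all the ports of the new pieces are glued.
\end{proof}

\begin{prop} \label{easy:prop}
If $M'$ is a closed connected graph manifold and $h\in\matZ$, then $M'\#_h\matCP^2$ has a shadow without vertices and without boundary.
\end{prop}
\begin{proof}
Each block is the double of a thickened piece along its horizontal boundary. The blocks $M_{111},M_{12},M_3$ come from $Q_1,Q_2,Q_3$. The blocks $N_1$, $N_2=M_{11}$, $N_3$, $M_2$ come from the disc, the annulus, the pair of pants, and the M\"obius strip, with one port over each boundary circle. The block $M_1$ comes from an annulus with a port at one end only. By Theorem \ref{tools:teo}-(2), we may assume that the gluing maps are doubles too. So $M'$ is the double of a thickening $W$ of some $X$, whose boundary circles come from the blocks $M_1$.

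We get rid of $\partial X$ by collapsing (compare \cite{Na}). Triangulate $X$ and collapse triangles from free edges as long as possible. A region that loses one triangle loses them all. The surviving triangles thus form a union $X_0$ of closures of regions, which misses $\partial X$ and has 0, 2, or 3 sheets along each singular circle. Hence $X_0$, if non-empty, has a thickening $W_0\in\calT$. The rest of the collapsed polyhedron is a graph, so $W$ is obtained from $W_0$ by adding 0- and 1-handles.

The triangulation of $X_0$ gives a decomposition of $W_0$ into handles of index at most 2, whose 2-handles have fiber circles as belt circles. The double $M'$ is obtained from $W$ by attaching 2-handles along these circles, and then 3- and 4-handles \cite[Section 4.6]{GS}. Take the disjoint union of:
\begin{itemize}
\item the manifold $W_0$ with these new 2-handles;
\item one $S^2\times D^2$, which a 3-handle turns into a ball, for each 0-handle added to $W_0$;
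\item $|h|$ disc bundles over $S^2$ whose Euler number is the sign of $h$.
\end{itemize}
We obtain $M'\#_h\matCP^2$ from this union by attaching 1-handles, and then 3- and 4-handles. By Lemma \ref{handles:lemma}, the manifold obtained after attaching the 1-handles lies in $\calT$.
\end{proof}

\section{Chains} \label{chains:section}
This section is devoted to the following result.

\begin{prop} \label{chain:prop}
Every closable chain is good.
\end{prop}

\subsection{Reduced chains}
Let $Z=C_1\cdots C_k$ be a chain. Its horizontal boundary is $T\times[0,k]$, so we may view all slopes in $H_1(T)$. Let $\mu_{i-1}$ and $\mu_i$ be the meridians of the left and right ports of $C_i$. Then $p(Z)=\Delta(\mu_0,\mu_k)$.

We assign to $C_i$ a \emph{weight} $w_i$, a \emph{left axis} $a_i$, and a \emph{right axis} $b_i$:
\begin{itemize}
\item if $C_i$ is a ball, then $w_i=1$, $a_i=\mu_i$, and $b_i=\mu_{i-1}$;
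\item if $C_i=K(Z_i)$, then $w_i=2$, and $a_i=b_i$ is the regular fiber.
\end{itemize}
In both cases $\Delta(\mu_{i-1},a_i)=\Delta(\mu_i,b_i)=w_i$. For a cable, Lemma \ref{attach:lemma}-(3) gives
\begin{equation} \label{twist:eqn}
\mu_i=\pm\mu_{i-1}\pm2\,p(Z_i)\,a_i.
\end{equation}

\begin{defn}
The chain is \emph{reduced} if $p(Z_i)\neq0$ whenever $C_i=K(Z_i)$, and
$$\Delta(b_i,a_{i+1})\geqslant w_i+w_{i+1}\qquad\text{for all }1\leqslant i<k.$$
\end{defn}

\begin{lemma} \label{growth:lemma}
A reduced closable chain is the trivial bead or a ball.
\end{lemma}
\begin{proof}
Write $|x|=\Delta(\mu_0,x)$; this satisfies the triangle inequality. We prove by induction that
\begin{equation} \label{growth:eqn}
|a_i|>|\mu_{i-1}| \qquad\text{and}\qquad |\mu_i|>\max\big\{|b_i|,|\mu_{i-1}|\big\}.
\end{equation}
The first inequality holds for $i=1$, since $|a_1|=w_1$ and $|\mu_0|=0$.

The first inequality implies the second. For a ball they are the same. For a cable, (\ref{twist:eqn}) gives
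$$|\mu_i|\geqslant2|a_i|-|\mu_{i-1}|>|a_i|=|b_i|>|\mu_{i-1}|.$$

The second inequality for $i<k$ implies the first for $i+1$. Indeed, any three classes in $H_1(T)$ satisfy $(b\cdot a)\mu+(a\cdot\mu)b+(\mu\cdot b)a=0$. Taking $b_i$, $a_{i+1}$, and $\mu_i$, we get
$$(w_i+w_{i+1})|\mu_i|\leqslant\Delta(b_i,a_{i+1})|\mu_i|\leqslant w_{i+1}|b_i|+w_i|a_{i+1}|<w_{i+1}|\mu_i|+w_i|a_{i+1}|,$$
and so $|a_{i+1}|>|\mu_i|$.

By (\ref{growth:eqn}) the integers $|\mu_i|$ increase strictly, hence $k\leqslant|\mu_k|=p(Z)\leqslant1$. Finally, $Z$ is not a single cable $K(Z_1)$, since this would give $p(Z)=4p(Z_1)\geqslant4$.
\end{proof}

\subsection{Simplifications}
We now see what happens when two adjacent axes are close.

\begin{lemma} \label{simplify:lemma}
Suppose that $\Delta(b_i,a_{i+1})<w_i+w_{i+1}$, and consider the bead $C_iC_{i+1}$.
\begin{enumerate}
\item If the factors are two balls, it is $S^2\times D^2$ or a punctured $\matCP^2$, with either orientation.
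\item If they are a cable $K(Z')$ and a ball, it is a product of $Z'$ and a ball.
\item If they are two cables $K(Z')$ and $K(Z'')$, it is a cable $K(Z'Z'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\delta=\Delta(b_i,a_{i+1})$ and complete $\mu_i$ to a basis $(\mu_i,\lambda)$ of $H_1(T)$. Up to sign, each of the two axes has the form $\lambda+j\mu_i$ if it belongs to a ball, and $2\lambda+(2j+1)\mu_i$ if it belongs to a cable. So $\delta$ is odd in case (2), and divisible by 4 in case (3). The hypothesis therefore says that $\delta\leqslant1$, $\delta=1$, and $\delta=0$ in the three cases.

(1) The two balls form a disc bundle over $S^2$ with Euler number $\pm\delta$.

(2) By symmetry we may suppose that the cable $R_2\cup Z'$ comes first. The ball is glued to a polar tube of $R_2$, so their union $B$ is a ball. The bead $Z'$ is attached to $B$ along a neighborhood of a curve of slope $b_i$ in a level torus. This torus bounds in $\partial B$ a solid torus with meridian $a_{i+1}$. Since $\delta=1$, the curve is isotopic to the core of that solid torus, and so it is unknotted. Thus $Z'$ is glued to a port of $B$.

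(3) The two copies of $R_2$ are glued along polar tubes with matching fibers, so their union is again a copy of $R_2$. The beads $Z'$ and $Z''$ are attached to it with distance one, along two regular tubes. Enclose both in a larger regular tube $V$. A collar $V\times[0,1]$ of $V$ in $R_2$ is a copy of $Q_1$, whose ports are the two small tubes and the inner copy $V'$ of $V$. Removing this collar does not change $R_2$, and hence
$$C_iC_{i+1}\isom R_2\cup_{V'}(Q_1\cup Z'\cup Z'').$$
By Lemma \ref{attach:lemma}-(1), the manifold $Q_1\cup Z'$ is a copy of $Z'$ whose ports are the two remaining ports of $Q_1$. So $Q_1\cup Z'\cup Z''$ is a product $Z'Z''$ with $V'$ as a port. The complement of $V'$ in its boundary is a solid torus fibered without singular fibers. Therefore $Z'Z''$ is attached to $R_2$ with distance one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain:prop}]
We use induction on the size of the closable chain $Z=C_1\cdots C_k$. The trivial bead and the ball are good by Lemma \ref{replace:lemma}-(1), since $M_1$ and $S^4$ lie in $\calG$. By Lemma \ref{growth:lemma}, we may then suppose that $Z$ is not reduced.

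Suppose that some $C_i=K(Z_i)$ has $p(Z_i)=0$. By induction $Z_i$ is good, that is, $Z_i\in\calG$. If we replace $Z_i$ with a trivial bead, the cable becomes $R_2$ with a collar added, and the core $\gamma$ of the trivial bead winds twice along $R_2$. Hence
$$C_i\isom(R_2-\gamma)\cup Z_i\isom M_{12}\cup Z_i\in\calG,$$
and $C_i$ is a good chain with $p(C_i)=0$. Replacing it with a trivial bead gives a smaller closable chain, which is good by induction. So $Z$ is good by Lemma \ref{replace:lemma}-(2).

Otherwise Lemma \ref{simplify:lemma} applies to some $C_iC_{i+1}$. In case (1) this is a good chain of size 2, because $N_1$, $\matCP^2$, and $\overline{\matCP}^2$ lie in $\calG$. We replace it with a trivial bead or a ball and conclude in the same way. In cases (2) and (3), the lemma expresses the same bead $Z$ as a chain whose size is smaller by one.
\end{proof}

\section{Proof of the theorem} \label{proof:section}
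It remains to remove the tiles from a closable network, one at a time.

By inserting trivial beads and merging chains, we can arrange that every port of a tile is glued to a chain, and that no two distinct chains are glued together. We call such a network \emph{normal}. If it is closable, no chain is glued to itself either, since this would create a torus bundle in the boundary, whose fundamental group is not free. A chain is \emph{pendant} if one of its ports is glued to a tile and the other is free.

\begin{lemma} \label{pendant:lemma}
A connected normal closable network $W$ with at least one tile contains a pendant chain attached with distance at most one.
\end{lemma}
\begin{proof}
Suppose not. Each pendant chain then fills a boundary torus of the horizontal boundary of a tile, creating a singular fiber. The other chains contribute products $T\times[0,1]$. So $\partial W$ is a union along tori of Seifert manifolds, each fibering over a sphere with holes and cone points, three in total.

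If there are holes, then all these Seifert manifolds have non-empty incompressible boundary, and $\pi_1(\partial W)$ contains $\matZ^2$. If there are none, then $\pi_1(\partial W)$ is a central extension of a triangle group. A triangle group is not cyclic and has torsion, while a non-cyclic free group has trivial center and no torsion. In both cases $\pi_1(\partial W)$ is not free, a contradiction.
\end{proof}

\begin{teo} \label{network:teo}
Every closable network is good.
\end{teo}
\begin{proof}
We use induction on the number of tiles, and may suppose that the network $W$ is connected and normal. If there are no tiles, $W$ is a chain and Proposition \ref{chain:prop} applies. Otherwise some pendant chain $Z$ is attached to a tile $Q$ with distance $d=\Delta(m,f)\leqslant1$. Recall that $p(Z)=\Delta(m,\mu)$. By Proposition \ref{chain:prop} and Lemma \ref{replace:lemma}, we may assume that $Z$ is a ball if $p(Z)=1$, and that it is trivial if $p(Z)=0$.

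\smallskip
\emph{Suppose first that $d=1$.}
If $Q=Q_0$, then $f=\mu$ and $Z$ is a ball. So $Q\cup Z$ is a disc bundle over an annulus, that is, a trivial bead. If $Q$ is $Q_1$ or $Q_2$, then $Q\cup Z$ is either a copy of $Z$ or a cable $K(Z)$, by Lemma \ref{attach:lemma}. In all these cases $Q\cup Z$ is a chain, and the remaining ports of $Q$ are among its ports. The core of $Z$ is null-homotopic in the first case, and is the core of the new chain or its square in the others. Thus $W$ is also a network with fewer tiles, and we conclude by induction and Lemma \ref{drill:lemma}.

If $Q=Q_3$, then $W=Q\cup Z$ is a bead with $p(W)=9p(Z)$, by Lemma \ref{attach:lemma}-(3). Since $W$ is closable, $p(Z)=0$ and $Z$ is trivial. Hence $\widehat W=S^3\times S^1$, and the components of $L_W$ wind three times. The exterior of one of them is $M_3$, so $W$ is good by Lemma \ref{drill:lemma}.

\smallskip
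\emph{Suppose now that $d=0$}, that is, $m=f$.
The tile cannot be $Q_2$ or $Q_3$. Indeed, their horizontal boundaries contain a singular fiber, of multiplicity $n=2$ or $3$. A fibered annulus, capped with a meridian disc of the solid torus coming from $Z$, would give a disc attached to a tube around this fiber along a curve winding $n$ times. Then $\partial W$ would have a connected summand with fundamental group $\matZ/n\matZ$.

If $Q=Q_1$, then $p(Z)=\Delta(f,\mu)=1$ and $Z$ is a ball. By Lemma \ref{attach:lemma}-(2), the manifold $Q\cup Z$ is a boundary connected sum of two balls. If $Q=Q_0$, then $p(Z)=0$ and $Z$ is trivial, so it is just a collar on the port over some component $c$ of $\partial P$. Cut $P\times D^2$ along $\alpha\times D^2$, with $\alpha$ as in the proof of Lemma \ref{pants:lemma}. This shows that $Q\cup Z$ is a boundary connected sum of two trivial beads. In both cases the two remaining ports of $Q$ are a port of each summand.

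So $W$ is obtained by attaching a 1-handle to a network $W'$ with fewer tiles. The 3-manifold $\partial W$ is obtained from $\partial W'$ by a connected sum. By the uniqueness of prime decompositions $W'$ is closable, and hence good by induction. We may close $W$ with the manifold that closes $W'$ plus a 1-handle with the same feet. Thus $\widehat W$ is obtained from $\widehat W'$ by a connected sum at these feet.

If $Q=Q_1$, then $\widehat W-L_{W'}\in\calG$ by Lemma \ref{sum:lemma}. The components of $L_W$ that do not come from $L_{W'}$ are null-homotopic, so $W$ is good by Lemma \ref{drill:lemma}.

If $Q=Q_0$, the components of $L_W$ that do not come from $L_{W'}$ are homotopic to $c$. The sum takes place inside the neighborhoods of two curves $a$ and $b$, parallel to the cores of the two trivial beads and disjoint from $L_{W'}$. In the sum $M_1\#M_1$ of these neighborhoods, $c$ is homotopic to $ab$. By Lemma \ref{pants:lemma},
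$$\widehat W-(L_{W'}\cup c)\isom\big(\widehat W'-(L_{W'}\cup a\cup b)\big)\cup N_3.$$
The right-hand side lies in $\calG$ by Lemma \ref{drill:lemma}, and the same lemma then shows that $W$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
One implication is Proposition \ref{easy:prop}. Conversely, let $X$ be a shadow of $M$ without vertices. Its regular neighborhood $W$ is a network by Proposition \ref{network:prop}. The 3- and 4-handles form a copy of $\natural_k(D^3\times S^1)$, so $W$ is closable and $M=\widehat W$. By Theorem \ref{network:teo} we have $M-L_W\in\calG$, and Lemma \ref{drill:lemma} with $L'=\emptyset$ gives $M\in\calG$.

Therefore $M$ is the connected sum of a closed graph manifold with some copies of $\matCP^2$ and $\overline{\matCP}^2$. The manifold $\matCP^2\#\overline{\matCP}^2$ is the non-trivial $S^2$-bundle over $S^2$, which is a graph manifold $N_1\cup N_1$. By Lemma \ref{sum:lemma} we can absorb all such pairs into the graph manifold, and we are left with $M\isom M'\#_h\matCP^2$.
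\end{proof}

\end{document}
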